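\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\B{\mathscr B}\def\F{\mathscr F}\def\D{\mathscr D}
\def\d{\mathrm d}\def\e{\mathrm e}\def\si{\sigma}\def\vv{\varepsilon}\def\vt{\vartheta}
\def\<{\langle}\def\>{\rangle}
\newcommand{\hsn}[1]{\|#1\|_{\mathrm{HS}}}

\title{\bf Harnack Inequalities with Arbitrary Powers for Stochastic Differential Equations under a One-Sided Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For elliptic stochastic differential equations with a uniformly continuous diffusion coefficient, the log-Harnack inequality and the Harnack inequality with every power $p>1$ are proved under a one-sided Dini condition. The cost has the optimal order $|x-y|^2$ and the constants do not depend on the dimension. At large distances the inequality with power uses the usual bound on the oscillation of the diffusion coefficient. Examples show that neither this bound nor the Dini condition can be omitted.
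\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$. We study the stochastic differential equation (SDE)
\begin{equation}\label{E}
\d X(t)=\si(t,X(t))\d B(t)+b(t,X(t))\d t,\qquad t\in[0,T].
\end{equation}
The coefficients $\si:[0,T]\times\R^d\to\R^d\otimes\R^d$ and $b:[0,T]\times\R^d\to\R^d$ are Borel maps, bounded on bounded sets and continuous in space. Write $P_{s,t}f(x)=\E[f(X(t))\,|\,X(s)=x]$ and $P_t=P_{0,t}$ for $f$ in the space $\B_b(\R^d)$ of bounded Borel functions. We are interested in the log-Harnack inequality
\begin{equation}\label{LH}
P_T\log f(y)\le \log P_Tf(x)+\frac{C|x-y|^2}{T\wedge1},\qquad 0<f\in\B_b(\R^d),
\end{equation}
and in the Harnack inequality with power $p>1$,
\begin{equation}\label{PH}
(P_Tf(y))^p\le P_Tf^p(x)\exp\Big[\frac{C|x-y|^2}{T\wedge1}\Big],\qquad 0\le f\in\B_b(\R^d).
\end{equation}
They go back to \cite{RW} and \cite{W97} respectively. The relevant regularity of the coefficients is measured by
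$$\Gamma_t(x,y):=2\<b(t,x)-b(t,y),x-y\>+\hsn{\si(t,x)-\si(t,y)}^2.$$

Suppose that $\si\si^*\ge\lambda^2I$. Wang \cite{W11} proved (\ref{LH}) when $\Gamma_t(x,y)\le K|x-y|^2$. Assuming also $|(\si(t,x)-\si(t,y))^*(x-y)|\le\delta|x-y|$, he proved (\ref{PH}) for
$$p>(1+\delta/\lambda)^2.$$
Shao, Wang and Yuan \cite[Theorem 2.1]{SWY} treated non-Lipschitzian coefficients such that, with $s=|x-y|^2$,
\begin{equation}\label{SWY}
\Gamma_t(x,y)\le 2Ksu(s),\qquad \hsn{\si(t,x)-\si(t,y)}^2\le\tilde Ks\tilde u(s).
\end{equation}
Here $u\ge1$ is a $C^1$ function with $\liminf_{s\downarrow0}(su(s))'>0$ which satisfies the Osgood condition $\int_0^1\frac{\d s}{su(s)}=\infty$, and so is $\tilde u$. Moreover, $u$ is decreasing and $\varphi(s):=\int_0^su(r)\d r\le\gamma su(s)^2$ for a constant $\gamma$. They obtained both inequalities with $\varphi(|x-y|^2)$ in place of $|x-y|^2$, the second one again for $p$ above a threshold. When $u$ is unbounded, this cost is of larger order than $|x-y|^2$ as $y\to x$.

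Much of the later work concerns irregular drifts. The inequality (\ref{LH}) was proved in \cite{LLW} for integrable drifts and Sobolev $\si$, and in \cite{W16} for Dini drifts and $C^2$ noise coefficients in Hilbert space. Harnack inequalities with power were obtained in \cite{LLW} for H\"older drifts and in \cite{Shao,ZY,Ren} for integrable drifts; the continuity condition on $\si$ in \cite{Ren} is of Dini type. These works use at least weak derivatives of $\si$, and for non-constant $\si$ the power has to exceed a threshold. On the other hand, Priola and Wang \cite{PW} (see also \cite{PP}) showed that the weaker estimate $\|\nabla P_Tf\|_\infty\le C\|f\|_\infty/\sqrt{T\wedge1}$ requires only a condition of the type
$$\Gamma_t(x,y)\le\eta(|x-y|),\qquad \int_0^1\frac{\eta(r)}r\,\d r<\infty.$$

We show that this is also the right condition for Harnack inequalities. Compared with \cite{SWY}, the Osgood condition is removed, the cost becomes $|x-y|^2$, and all powers $p>1$ are allowed. To our knowledge the last point is new even for Lipschitz coefficients. Locally unbounded drifts are not considered here. Section 2 contains the main theorem and its proof, and Section 3 shows that the Dini condition and the oscillation bound are needed. In Section 4 we discuss weak well-posedness and the approximation by smooth coefficients which is used in the proof.

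\section{SDE under a one-sided Dini condition}

Let $\|\cdot\|$ be the operator norm. The following assumptions are required for all $t\in[0,T]$.
\begin{itemize}
\item[{\bf (H1)}] There are continuous non-decreasing functions $\eta,\omega$ on $[0,1]$, with $\eta(0)=\omega(0)=0$ and $\int_0^1\eta(r)r^{-1}\d r<\infty$, such that
$$\Gamma_t(x,y)\le\eta(|x-y|),\qquad\|\si(t,x)-\si(t,y)\|\le\omega(|x-y|),\qquad|x-y|\le1.$$
\item[{\bf (H2)}] There is $\lambda>0$ such that $|\si(t,x)z|\ge\lambda|z|$ for $x,z\in\R^d$.
\end{itemize}
No rate is imposed on $\omega$, and $\si$ may be unbounded. For (\ref{PH}) at large distances we use the same extra assumption as \cite{W11,SWY}:
\begin{itemize}
\item[{\bf (H3)}] There is $\delta\ge0$ such that $|(\si(t,x)-\si(t,y))^*(x-y)|\le\delta|x-y|$ for $x,y\in\R^d$.
\end{itemize}

\begin{thm}\label{main} Assume {\bf (H1)} and {\bf (H2)}.
\begin{itemize}
\item[$(1)$] From every starting point, $(\ref{E})$ has a non-explosive weak solution, unique in law.
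\item[$(2)$] The inequality $(\ref{LH})$ holds for all $x,y\in\R^d$, with $C$ depending only on $\lambda,\eta,\omega$. If $\int_0^1\eta(r)^{1/3}r^{-1}\d r<\infty$, then $C$ can be chosen to depend only on $\lambda$ and $\eta$.
\item[$(3)$] For every $p>1$ there are $r_p,C>0$, depending only on $p,\lambda,\eta,\omega$, such that $(\ref{PH})$ holds for $|x-y|\le r_p$. Under {\bf (H3)}, $(\ref{PH})$ holds for every $p>1$ and all $x,y\in\R^d$, with $C$ depending only on $p,\lambda,\eta,\omega,\delta$.
\end{itemize}
\end{thm}

The theorem covers every equation in \cite[Theorem 2.1(2),(3)]{SWY}. Indeed, the functions $su(s)$ and $s\tilde u(s)$ in (\ref{SWY}) are increasing near $0$, and they tend to $0$ there by the Osgood condition. So we may take
$$\eta(r)=2K\sup_{s\le r^2}su(s),\qquad\omega(r)^2=\tilde K\sup_{s\le r^2}s\tilde u(s),$$
and the Dini condition is equivalent to $\varphi(1)<\infty$. For $u(s)=\log(\e\vee s^{-1})$, the cost $|x-y|^2\log|x-y|^{-1}$ at small distances is improved to $|x-y|^2$, and the constant in (\ref{LH}) is still independent of $\tilde K$ and $\tilde u$. We do not know whether the dependence on $\omega$ in (2) can be removed for every Dini function $\eta$.

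Condition {\bf (H1)} also allows much rougher coefficients. It holds if $b$ is the sum of a one-sided Lipschitz map and a bounded map, and
$$\hsn{\si(t,x)-\si(t,y)}\le c\big(\log(\e/|x-y|)\big)^{-\theta},\qquad |x-y|\le1,$$
for some $\theta>\frac12$. In particular, $\si$ may be H\"older continuous of any order.

The proof uses two couplings. The first gives the inequalities with the cost $1+|x-y|^2$, and the second removes the additive constant. By scaling and approximation (see Subsection 2.3), it will be enough to work under the following normalization, which is in force in Subsections 2.1 and 2.2.
\begin{itemize}
\item[{\bf (N)}] $T=1$, {\bf (H2)} holds with $\lambda=1$, and $b,\si$ are locally Lipschitz in $x$, uniformly in $t$. For some $R\in[4,\infty)$, {\bf (H1)} holds with $[0,R]$ and $|x-y|\le R$ in place of $[0,1]$ and $|x-y|\le 1$, and $\int_0^R\eta(r)r^{-1}\d r\le\frac18$.
\end{itemize}
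In this case $\eta(1)\le\frac18$, and (\ref{E}) has a unique strong solution, which is non-explosive by Theorem \ref{T4}.

Condition {\bf (H1)} controls large distances as well. Let $0<r\le1$ and divide the segment from $x$ to $y$ into $n=\lceil|x-y|/r\rceil$ equal parts, with endpoints $x_0,\dots,x_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{chain}
\Gamma_t(x,y)\le n\sum_{i=1}^n\Gamma_t(x_{i-1},x_i)\le n^2\eta(r)\le2\eta(r)\Big(1+\frac{|x-y|^2}{r^2}\Big).
\end{equation}
We often omit the time variable from $b$, $\si$ and $\Gamma$. For an It\^o process $\Phi$ we write $\D\Phi$ for its drift, so that $\Phi-\int\D\Phi\,\d t$ is a local martingale.

\subsection{Construction of the first coupling and some estimates}

We use an attracting drift which blows up at a prescribed time, as in \cite{W11,SWY}. Instead of estimating moments of the Girsanov density, we compare costs of controls, by means of the representation of F\"ollmer \cite{Fo} and Bou\'e--Dupuis \cite{BD}; see \cite{Le} for its use in functional inequalities. This lets us perform the coupling in a time interval which depends on the function $f$, and that choice removes the threshold on $p$.

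Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space. A {\it control} is a progressively measurable $\R^d$-valued process $g$ with $\E\int_0^1|g|^2\d t<\infty$. We say that $X$ is {\it controlled by} $g$ if
$$\d X=b(X)\d t+\si(X)(\d W+g\,\d t).$$
This equation has a unique non-explosive solution, and if $X(s)=x$, then
\begin{equation}\label{ent}
\E F(X(1))\le\log P_{s,1}\e^F(x)+\frac12\E\int_s^1|g|^2\d t,\qquad F\in\B_b(\R^d).
\end{equation}
Indeed, when $\int|g|^2\d t$ is bounded, Girsanov's theorem gives the non-explosion and
$$P_{s,1}\e^F(x)=\E\exp\Big[F(X(1))-\int_s^1\<g,\d W\>-\frac12\int_s^1|g|^2\d t\Big],$$
so that (\ref{ent}) follows from Jensen's inequality. In general, switch off $g$ when $\int|g|^2\d t$ reaches $n$, and let $n\to\infty$.

\begin{lem}\label{L1} Let $0\le s_0<s_1\le1$, and let $Y$ be controlled by $h$ on $[s_0,1]$. Let $X(s_0)$ be $\F_{s_0}$-measurable with $v_0:=|X(s_0)-Y(s_0)|^2$ integrable. Suppose that one of the following holds:
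\begin{itemize}
\item[{\rm(a)}] $h=0$, and $a:=0$;
\item[{\rm(b)}] $v_0\le R^2/4$, and $a:=\omega(R)\le1$;
\item[{\rm(c)}] {\bf (H3)} holds, and $a:=\delta$.
\end{itemize}
Then there is a control $k$, vanishing outside $[s_0,s_1]$, such that the process $X$ which starts from $X(s_0)$ and is controlled by $h+k$ satisfies $X(1)=Y(1)$, and
$$\E\int_{s_0}^{s_1}|k|^2\d t\le6\Big(\frac{\E v_0}{s_1-s_0}+1+a^2\,\E\int_{s_0}^{s_1}|h|^2\d t\Big).$$
\end{lem}

\begin{proof} Put $\psi(v)=-R^2\log(1-v/R^2)$ on $[0,R^2)$ in case (b), and $\psi(v)=v$ on $[0,\infty)$ otherwise. In all cases
\begin{equation}\label{psi}
1\le\psi'\le1+v\psi',\qquad\psi\le v\psi',\qquad\psi(v_0)\le\tfrac43v_0.
\end{equation}
In case (b) we also have $\psi''=(\psi')^2/R^2$. Let $\xi(t)=s_1-t$. With $Z=X-Y$ and $v=|Z|^2$, solve
$$\d X=b(X)\d t+\si(X)(\d W+h\,\d t)-\frac{3\psi'(v)}\xi Z\,\d t,\qquad t\ge s_0.$$
The solution exists up to $\lim_n\zeta_n$, where $\zeta_n=(s_1-n^{-1})\wedge\inf\{t\ge s_0:\psi(v(t))\ge n\}$ for large $n$. Write $\Delta=\si(X)-\si(Y)$ and $J=v\psi'(v)^2/\xi^2$. By It\^o's formula,
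$$\D\frac{\psi(v)}\xi=\frac\psi{\xi^2}+\frac{\psi'}\xi\Gamma(X,Y)+\frac{2\psi'}\xi\<\Delta^*Z,h\>+\frac{2\psi''}\xi|\Delta^*Z|^2-6J.$$
The first term is at most $J$. By (\ref{chain}) with $r=\sqrt\xi$, and by (\ref{psi}), the second is at most
$$2\eta(\sqrt\xi)\frac{\psi'}\xi\Big(1+\frac v\xi\Big)\le2\eta(\sqrt\xi)\Big(\frac1\xi+2J\Big)\le\frac{2\eta(\sqrt\xi)}\xi+J.$$
The third is at most $2a|h|\sqrt J\le a^2|h|^2+J$. The fourth is present only in case (b), where it is at most $2a^2\xi J/R^2\le J$. Hence
$$\D\frac{\psi(v)}\xi\le-2J+\frac{2\eta(\sqrt\xi)}\xi+a^2|h|^2.$$
Since $\int_{s_0}^{s_1}2\eta(\sqrt\xi)\xi^{-1}\d t\le4\int_0^1\eta(r)r^{-1}\d r\le1$, localization and Fatou's lemma give
\begin{equation}\label{J}
\E\psi(v(\zeta_n))+2\E\int_{s_0}^{\zeta_n}J\,\d t\le\frac{4\E v_0}{3(s_1-s_0)}+1+a^2\E\int_{s_0}^{s_1}|h|^2\d t.
\end{equation}
Thus $\P(\zeta_n<s_1-n^{-1})=O(n^{-1})$, and $\zeta_n\uparrow s_1$ almost surely. Define
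$$k=-\frac{3\psi'(v)}\xi\si(X)^{-1}Z\,1_{[s_0,s_1)}.$$
Then $|k|^2\le9J$, and (\ref{J}) gives the stated bound. On $[s_0,s_1)$ the process $X$ agrees with the process controlled by $h+k$, which is continuous on $[s_0,1]$. As $\int_{s_0}^{s_1}v\xi^{-2}\d t\le\int_{s_0}^{s_1}J\d t<\infty$, we must have $v(s_1)=0$. So $X=Y$ on $[s_1,1]$ by uniqueness.
\end{proof}

\begin{lem}\label{L2} Let $s\in[0,\frac12]$, $p\in(1,2]$ and $0<f\in\B_b(\R^d)$.
\begin{itemize}
\item[$(1)$] For all $x,y$, we have $P_{s,1}\log f(y)\le\log P_{s,1}f(x)+6(1+|x-y|^2)$.
\item[$(2)$] If $\omega(R)\le\frac{p-1}6$ and $|x-y|\le R/2$, then
$$(P_{s,1}f(y))^p\le P_{s,1}f^p(x)\exp\Big[\frac{18}{p-1}(1+|x-y|^2)\Big].$$
\item[$(3)$] Under {\bf (H3)} there is $c=c(p,\delta)$ such that, for all $x,y$,
$$(P_1f(y))^p\le P_1f^p(x)\exp[c(1+|x-y|^2)].$$
\end{itemize}
Assertions $(2)$ and $(3)$ also hold for $f\ge0$.
\end{lem}

\begin{proof} Replacing $f$ by $f+\vv$, we may assume $\inf f>0$. Assertion (1) follows from Lemma \ref{L1}(a) on $[s,1]$, and from (\ref{ent}) with $F=\log f$ and $g=k$.

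For the other assertions, let $Y$ solve (\ref{E}) with $Y(s)=y$, in the filtration of $B$. The martingale $\Lambda(t)=\E[f(Y(1))|\F_t]/P_{s,1}f(y)$ is bounded and bounded away from zero. So $\d\Lambda=\Lambda\<h,\d B\>$ for a square integrable $h$. Under $\Q=\Lambda(1)\P$, the process $W=B-\int h\,\d t$ is a Brownian motion and $Y$ is controlled by $h$. Taking expectations in $\log\Lambda(1)=\int_s^1\<h,\d W\>+\frac12\int_s^1|h|^2\d t$, we get
$$\log P_{s,1}f(y)=\E_\Q\log f(Y(1))-\frac H2,\qquad H:=\E_\Q\int_s^1|h|^2\d t<\infty.$$
We now work under $\Q$. Suppose that $X$ is controlled by $h+k$, with $X(s)=x$ and $X(1)=Y(1)$, and put $K=\E_\Q\int_s^1|k|^2\d t$. Apply (\ref{ent}) to $F=p\log f$, and use
$$|h+k|^2\le\frac{p+1}2|h|^2+\frac{p+1}{p-1}|k|^2,\qquad p+1\le3.$$
This gives
\begin{equation}\label{key}
p\log P_{s,1}f(y)\le\log P_{s,1}f^p(x)+\frac3{2(p-1)}\Big(K-\frac{(p-1)^2}6H\Big).
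\end{equation}

In the situation of (2), Lemma \ref{L1}(b) on $[s,1]$ provides $k$ with $K\le12(1+|x-y|^2)+\frac{(p-1)^2}6H$. So (2) follows from (\ref{key}).

To prove (3), take $s=0$ and an integer $N\ge2\vee\frac{576\delta^2}{(p-1)^2}$. One of the $N$ intervals $[N^{-j-1},N^{-j}]$, $0\le j<N$, which we call $[s_0,s_1]$, satisfies
$$\E_\Q\int_{s_0}^{s_1}|h|^2\d t\le H/N.$$
On $[0,s_0]$ let $X$ start from $x$ and be controlled by $h$. By (\ref{chain}) with $r=1$ and by {\bf (H3)}, the process $v=|X-Y|^2$ satisfies
$$\D v\le1+v+2\delta\sqrt v\,|h|\le1+(1+s_0^{-1})v+\delta^2s_0|h|^2.$$
Gronwall's lemma, after localization, yields $\E_\Q v(s_0)\le\e^2(|x-y|^2+s_0+\delta^2s_0H)$. Since $s_0=s_1/N$ and $s_1-s_0\ge s_1/2$, it follows that
$$\frac{\E_\Q v(s_0)}{s_1-s_0}\le15\Big(N^N|x-y|^2+1+\frac{\delta^2H}N\Big).$$
Now Lemma \ref{L1}(c) provides $k$ with
$$K\le96\Big(N^N|x-y|^2+1+\frac{\delta^2H}N\Big)\le96N^N(1+|x-y|^2)+\frac{(p-1)^2}6H.$$
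As $N$ does not depend on $f$, (3) follows from (\ref{key}).
\end{proof}

\subsection{Construction of the second coupling and some estimates}

The second coupling is a partial reflection, in the spirit of \cite{LR,CL,PW}. It fails with probability $O(|x-y|)$, which by itself bounds only the total variation distance. To get a quadratic cost, we show that the same bound holds with a weight $U^{1/2}$, where $U$ is a martingale along a third solution that does not feel the reflected noise. The barrier function which keeps this third solution nearby is modelled on the Ishii--Lions method \cite{IL,PP}.

Let $0<|x-y|<1$, let $\vt:(0,1]\to(0,\frac12]$ be locally Lipschitz, and let $\beta$ be a real Brownian motion independent of $B$. For a pair $X\ne Y$ put
$$r=|X-Y|,\qquad n=\frac{X-Y}r,\qquad w=\si(Y)^{-1}n,\qquad\vt=\vt(r).$$
Then $|w|\le1$, and
$$A:=(I-\vt^2ww^*)^{1/2}=I-\kappa ww^*,\qquad\kappa:=\frac{\vt^2}{1+\sqrt{1-\vt^2|w|^2}}\le\vt^2.$$
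Consider the system
\begin{equation}\label{cp}
\begin{cases}
\d X=b(X)\d t+\si(X)\d B^+,&X(0)=x,\\
\d Y=b(Y)\d t+\si(Y)\d B^-,&Y(0)=y,
\end{cases}
\qquad\d B^\pm=A\,\d B\pm\vt w\,\d\beta.
\end{equation}
Its coefficients are locally Lipschitz on $\{0<r<1\}$, so it has a unique solution up to its life time in this domain. After that time we set $\d B^\pm=\d B$. Since $A^2+\vt^2ww^*=I$, both $B^+$ and $B^-$ are Brownian motions, and $X,Y$ are the strong solutions of (\ref{E}) driven by them. In particular they do not explode, and $X=Y$ after $\tau:=\inf\{t:X(t)=Y(t)\}$, where $\inf\emptyset=\infty$. Let
$$\zeta_0=\tfrac12\wedge\inf\{t:r(t)\ge1\}.$$
For every stopping time $\zeta\le\zeta_0$, the strong Markov property gives
\begin{equation}\label{diff}
P_1f(x)-P_1f(y)=\E\big[P_{\zeta,1}f(X(\zeta))-P_{\zeta,1}f(Y(\zeta));\ \zeta<\tau\big].
\end{equation}

The following computations hold before $\zeta_0\wedge\tau$. Put $\alpha=(\si(X)-\si(Y))^*n$. As $\si(Y)w=n$, we have
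$$\d(X-Y)=(b(X)-b(Y))\d t+(\si(X)-\si(Y))\d B^++2\vt n\,\d\beta.$$
Therefore
\begin{equation}\label{dr}
\d r=\frac{\Gamma(X,Y)-|\alpha|^2}{2r}\d t+\d M,\qquad\d M=\<A\alpha,\d B\>+\vt(2+\<\alpha,w\>)\d\beta.
\end{equation}
The rate $\Sigma:=\d\<M\>/\d t$ equals $|\alpha|^2+4\vt^2(1+\<\alpha,w\>)$. Since $4|\alpha|\le2|\alpha|^2+2$ and $\vt\le\frac12$,
\begin{equation}\label{Sig}
\Sigma\ge\tfrac12|\alpha|^2+2\vt^2,\qquad|A\alpha|^2\le\Sigma\wedge|\alpha|^2.
\end{equation}
The covariation rates of $M$ with $B$, $B^+$ and $B^-$ are, respectively,
\begin{equation}\label{cov}
A\alpha,\qquad\alpha+2\vt^2w,\qquad(I-2\vt^2ww^*)\alpha-2\vt^2w.
\end{equation}

We shall use the following product rule. Let $p>1$ and $q=p/(p-1)$. Let $\hat B$ be one of $B,B^+,B^-$, and let $U>0$ satisfy $\d U=U\<g,\d\hat B\>$. If $\Phi\ge0$ is an It\^o process with $\d\<\Phi,\hat B\>=m\,\d t$, then, with $0/0=0$,
\begin{equation}\label{prod}
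\frac{\D(\Phi U^{1/p})}{U^{1/p}}=\D\Phi+\frac{\<m,g\>}p-\frac{\Phi|g|^2}{2pq}\le\D\Phi+\frac{q-1}2\,\frac{|m|^2}\Phi.
\end{equation}

\begin{lem}\label{L3} Let $p\in(1,2]$, $q=p/(p-1)$ and $\omega(R)\le\frac{p-1}6$. There is $c_p$, depending only on $p$, such that
$$|P_1f(x)-P_1f(y)|\le c_p|x-y|^{2/q}\big(P_1|f|^p(y)\big)^{1/p},\qquad|x-y|<1,\ f\in\B_b(\R^d).$$
\end{lem}

\begin{proof} Take $\vt=\frac12$, so that $\Sigma\ge\frac12$ and $\kappa\le\frac14$. Let $V$ be the solution of (\ref{E}) driven by $B$ with $V(0)=y$. For $\vv>0$ set
$$U(t)=\vv+P_{t,1}|f|^p(V(t)),\qquad\rho=|Y-V|,\qquad\zeta=\zeta_0\wedge\inf\{t:\rho(t)\ge1\}.$$
The process $U$ is a bounded positive martingale in the filtration of $B$. By the martingale representation theorem, (\ref{prod}) applies with $\hat B=B$.

Define $\phi$ on $[0,1]$ by
$$\phi(0)=0,\qquad\phi'(0)=1,\qquad\phi''(r)=-\frac{2\eta(r)}r-\frac14.$$
By {\bf (N)} we have $\frac12\le\phi'\le1$, and by concavity $\phi'/\phi\le1/r$. Let $\gamma=2/q\in(0,1]$, and note that $\gamma(q-1)=1+(1-\gamma)$. By (\ref{dr})--(\ref{prod}),
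\begin{align*}
\frac{\D(\phi(r)^\gamma U^{1/p})}{\gamma\phi^{\gamma-1}U^{1/p}}
&\le\phi'\frac{\eta-|\alpha|^2}{2r}+\frac{\phi''}2\Sigma+\frac{(\phi')^2}{2\phi}\Big(|A\alpha|^2+(1-\gamma)\big(|A\alpha|^2-\Sigma\big)\Big)\\
&\le\frac\eta{2r}+\frac{\phi''}4=-\frac1{16}.
\end{align*}
Since $\phi^{\gamma-1}\ge1$, we obtain
\begin{equation}\label{d1}
\D(\phi(r)^\gamma U^{1/p})\le-\frac1{8q}U^{1/p}.
\end{equation}

Next, with $\Delta=\si(Y)-\si(V)$,
$$\d(Y-V)=(b(Y)-b(V))\d t+(\Delta-\kappa nw^*)\d B-\tfrac12n\,\d\beta.$$
Before $\zeta\wedge\tau$ we have $\|\Delta\|\le\frac16$, and hence
$$\D\rho^2\le\eta(1)+2\kappa\|\Delta\|+\kappa^2+\tfrac14\le1.$$
The covariation rate of $\rho^2$ with $B$ has norm at most $2\rho(\|\Delta\|+\kappa)\le\rho$. So (\ref{prod}) gives
\begin{equation}\label{d2}
\D\big((\rho^2+t)U^{1/p}\big)\le\Big(2+\frac{q-1}2\Big)U^{1/p}\le2qU^{1/p}.
\end{equation}

Let $\Psi=\phi(r)^\gamma+(\rho^2+t)/(16q^2)$. By (\ref{d1}) and (\ref{d2}), the bounded process $\Psi U^{1/p}$, stopped at $\zeta\wedge\inf\{t:r(t)\le1/j\}$, is a supermartingale for each large $j$. The definition of $\zeta$ shows that $\Psi(\zeta)\ge1/(32q^2)$ on $\{\zeta<\tau\}$. Letting $j\to\infty$, we get
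\begin{equation}\label{weight}
\E\big[U(\zeta)^{1/p};\ \zeta<\tau\big]\le32q^2|x-y|^{2/q}U(0)^{1/p}.
\end{equation}
Finally, $\zeta\le\frac12$, and both $X(\zeta)$ and $Y(\zeta)$ lie within distance $2\le R/2$ of $V(\zeta)$. By Lemma \ref{L2}(2),
$$|P_{\zeta,1}f(X(\zeta))|+|P_{\zeta,1}f(Y(\zeta))|\le2\e^{90/(p-1)}U(\zeta)^{1/p}.$$
Insert this into (\ref{diff}), apply (\ref{weight}), and let $\vv\downarrow0$.
\end{proof}

The next lemma is needed only for the last assertion of Theorem \ref{main}(2). Let $\mu_x$ be the law at time $1$ of the solution starting from $x$ at time $0$, and let $\mathrm{Ent}$ denote the relative entropy. Recall the variational formula
\begin{equation}\label{DV}
\mathrm{Ent}(\mu_x|\mu_y)=\sup_{0<f\in\B_b(\R^d)}\{P_1\log f(x)-\log P_1f(y)\}.
\end{equation}

\begin{lem}\label{L4} If $\int_0^2\eta(r)^{1/3}r^{-1}\d r\le\frac1{16}$, then $\mathrm{Ent}(\mu_x|\mu_y)\le c|x-y|^2$ for $|x-y|<1$, where $c$ is an absolute constant.
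\end{lem}

\begin{proof} This time take
$$\vt(r)=\frac1r\int_r^{2r}\eta(s)^{1/3}\d s+\frac{r^{1/3}}{48}.$$
Then $\eta\le\vt^3$, $\vt\le\frac12$ and $\int_0^1\vt(r)r^{-1}\d r\le\frac18$. Define $\phi$ by $\phi(0)=0$, $\phi'(0)=1$ and $\phi''=-4\vt/r$, so that again $\frac12\le\phi'\le1$.

Let $0\le g\in\B_b(\R^d)$, and let $U(t)$ be either $\vv+P_{t,1}g(X(t))$ or $\vv+P_{t,1}g(Y(t))$. Then (\ref{prod}) applies with $p=2$ and with $\hat B=B^+$ or $B^-$. The last two vectors in (\ref{cov}) have norm at most $|\alpha|+2\vt^2$. Hence
\begin{align*}
\frac{\D(\phi(r)\sqrt U)}{\sqrt U}&\le\phi'\frac{\eta-|\alpha|^2}{2r}+\frac{\phi''}2\Sigma+\frac{(\phi')^2}{2\phi}(|\alpha|+2\vt^2)^2\\
&\le\frac{\vt^3+4\vt^2|\alpha|+4\vt^4-2\vt|\alpha|^2-8\vt^3}{2r}\le-\frac{3\vt^3}{2r}\le-48^{-3}.
\end{align*}
Here we used $4\vt^2|\alpha|\le2\vt|\alpha|^2+2\vt^3$ and $4\vt^4\le2\vt^3$. So $(\phi(r)+48^{-3}t)\sqrt U$ has non-positive drift. The argument for (\ref{weight}) now gives, with $\epsilon:=2\cdot48^3|x-y|$,
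\begin{equation}\label{w2}
\begin{split}
\E\Big[\sqrt{P_{\zeta_0,1}g(X(\zeta_0))};\ \zeta_0<\tau\Big]&\le\epsilon\sqrt{\mu_x(g)},\\
\E\Big[\sqrt{P_{\zeta_0,1}g(Y(\zeta_0))};\ \zeta_0<\tau\Big]&\le\epsilon\sqrt{\mu_y(g)}.
\end{split}
\end{equation}
By monotone convergence these bounds hold for all Borel $g\ge0$.

By Lemma \ref{L2}(1) and (\ref{DV}), the density $\ell=\d\mu_x/\d\mu_y$ exists and the entropy is finite. Put
$$g_1=(\ell-1)1_{\{\ell\le2\}},\qquad g_2=1_{\{\ell>2\}}\log\ell,\qquad S=\mu_y\big((\ell-1)(g_1+g_2)\big)<\infty.$$
Then
$$\mathrm{Ent}(\mu_x|\mu_y)=\mu_y(\ell\log\ell-\ell+1)\le S=(\mu_x-\mu_y)(g_1+g_2),$$
and each of $\mu_x(g_1^2)$, $\mu_y(g_1^2)$, $\mu_x(g_2)$ and $\mu_y(\e^{g_2}-1)$ is at most $2S$. From (\ref{diff}) and (\ref{w2}) with $g=g_1^2$, we get $(\mu_x-\mu_y)(g_1)\le2\epsilon\sqrt{2S}$.

To treat $g_2$, let $u_1=P_{\zeta_0,1}g_2(X(\zeta_0))$ and $u_2=P_{\zeta_0,1}(\e^{g_2}-1)(Y(\zeta_0))$. Lemma \ref{L2}(1) and monotone convergence give $u_1\le\log(1+u_2)+12$. Considering the cases $u_1\le24$ and $u_1>24$ separately, we find $u_1\le5\sqrt{u_1}+2\sqrt{u_2}$. So (\ref{diff}) and (\ref{w2}) yield
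$$(\mu_x-\mu_y)(g_2)\le\E[u_1;\ \zeta_0<\tau]\le7\epsilon\sqrt{2S}.$$
Altogether $S\le9\epsilon\sqrt{2S}$, that is, $S\le162\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assertion (1) is contained in Theorem \ref{T4} below. By the same theorem it suffices to prove (2) and (3) for coefficients which are locally Lipschitz in $x$, uniformly in $t$. Indeed, the inequalities then pass to the limit for bounded continuous $f$ with $\inf f>0$. They extend to bounded Borel $f$ with $\inf f>0$ by approximation in $L^1$ of the sum of the two laws, and then to general $f$ by considering $f+\vv$. We may also assume $p\le2$, because (\ref{PH}) for $p=2$ implies (\ref{PH}) for $p>2$ by Jensen's inequality.

\medskip\noindent{\it The normalized case.} Assume {\bf (N)} and $\omega(R)\le\frac{p-1}6$. Let first $|x-y|<1$. Apply Lemma \ref{L3} with the exponents $p$ and $2$. By duality, $\ell=\d\mu_x/\d\mu_y$ exists and
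$$\mu_y(|\ell-1|^q)\le c_p^q|x-y|^2,\qquad\mu_y(|\ell-1|^2)\le c_2^2|x-y|^2.$$
As $q\ge2$, Taylor's formula gives $z^q\le1+q(z-1)+c(q)(|z-1|^2+|z-1|^q)$ for $z\ge0$. Hence $\mu_y(\ell^q)\le1+c|x-y|^2$, where $c$ depends only on $p$. By H\"older's inequality,
$$(P_1f(x))^p\le P_1f^p(y)\,\mu_y(\ell^q)^{p-1}\le P_1f^p(y)\,\e^{c|x-y|^2}.$$
Moreover, $\mathrm{Ent}(\mu_x|\mu_y)\le\mu_y(|\ell-1|^2)\le c_2^2|x-y|^2$. After exchanging $x$ and $y$, this proves (\ref{PH}) and, by (\ref{DV}), also (\ref{LH}) for $|x-y|<1$.

For $|x-y|\ge1$ we have $1+|x-y|^2\le2|x-y|^2$. So Lemma \ref{L2} extends (\ref{LH}) to all $x,y$. It extends (\ref{PH}) to $|x-y|\le R/2$, and to all $x,y$ under {\bf (H3)}.

If the bound on $\omega(R)$ is replaced by the hypothesis of Lemma \ref{L4}, then that lemma and Lemma \ref{L2}(1) give (\ref{LH}) for all $x,y$, with an absolute constant.

\medskip\noindent{\it The general case.} Choose $r_*\in(0,1]$ such that
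\begin{equation}\label{rstar}
\int_0^{r_*}\frac{\eta(r)}r\,\d r\le\frac{\lambda^2}8,\qquad\omega(r_*)\le\frac{\lambda(p-1)}6,
\end{equation}
where we take $p=2$ for assertion (2). Let
$$t_*=T\wedge\Big(\frac{r_*}{4\lambda}\Big)^2,\qquad L=\lambda\sqrt{t_*},\qquad R=\frac{r_*}L\ge4.$$
The process $L^{-1}X(t_*t)$, $t\in[0,1]$, solves the SDE with coefficients $\lambda^{-1}\si(t_*t,Lx)$ and $t_*L^{-1}b(t_*t,Lx)$. For these coefficients, $\eta(r)$, $\omega(r)$ and $\delta$ are replaced by $\lambda^{-2}\eta(Lr)$, $\lambda^{-1}\omega(Lr)$ and $\delta/\lambda$. By (\ref{rstar}), the normalized case applies. It gives the desired inequalities for $P_{t_*}$, with $r_p=r_*/2$ and with a cost which is a constant multiple of
$$\frac{|x-y|^2}{L^2}\le\Big(\frac1{\lambda^2}\vee\frac{16}{r_*^2}\Big)\frac{|x-y|^2}{T\wedge1}.$$
Apply these inequalities to $P_{t_*,T}f$. Since $P_T=P_{t_*}P_{t_*,T}$, and since
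$$P_{t_*,T}\log f\le\log P_{t_*,T}f,\qquad(P_{t_*,T}f)^p\le P_{t_*,T}f^p,$$
we obtain them for $P_T$.

For the last assertion of (2), replace the second condition in (\ref{rstar}) by $\int_0^{r_*}\eta(r)^{1/3}r^{-1}\d r\le\lambda^{2/3}/16$. Then Lemma \ref{L4} applies to the rescaled equation, and $r_*$ does not depend on $\omega$. \qed

\section{Sharpness of the assumptions}

The order of the cost cannot be improved, since for Brownian motion the supremum of $P_T\log f(y)-\log P_Tf(x)$ is $|x-y|^2/(2T)$. The next result concerns the hypotheses. In its first part, the monotonicity of $\eta(r)/r^2$ corresponds to the monotonicity of $u$ in (\ref{SWY}). Within that class, the Dini condition is thus necessary and sufficient for a constant which depends only on $p,\lambda,\eta,\omega,\delta$.

\begin{thm}\label{T3} Let $T=1$.
\begin{itemize}
\item[$(1)$] Let $\eta$ be continuous and non-decreasing on $[0,1]$, with $\eta(0)=0$, $\eta(r)/r^2$ non-increasing and $\int_0^1\eta(r)r^{-1}\d r=\infty$. Let $d=1$ and $\si=1$. For every $C>0$ there is a bounded drift $b$, Lipschitz in $x$, such that $\Gamma_t(x,y)\le\eta(|x-y|)$ for $|x-y|\le1$, while $(\ref{LH})$, and $(\ref{PH})$ for every $p>1$, fail with the constant $C$.
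\item[$(2)$] Let $d=2$, $b=0$ and $\si(t,x)=\mathrm{diag}\big(1,\sqrt{1+(x_1^2\wedge t^{-2})}\big)$. Then {\bf (H1)} and {\bf (H2)} hold, but there are no $p>1$ and $C>0$ for which $(\ref{PH})$ holds for all $x,y\in\R^2$.
\end{itemize}
\end{thm}

\begin{proof} (1) Applying (\ref{PH}) to $f^{1/p}$ and using Jensen's inequality gives (\ref{LH}) with the same constant. So it is enough to treat (\ref{LH}). Dividing $\eta$ by a constant, we may assume $\eta\le1$.

Let $\chi$ be the odd function with $\chi(z)=z$ on $[0,1]$ and $\chi(z)=(2-z)\vee(-1)$ for $z\ge1$. It is $1$-Lipschitz, $|\chi|\le1$, and $\chi(z)\le\chi(z')$ whenever $z-z'\ge6$. Hence $(\chi(z)-\chi(z'))(z-z')\le|z-z'|^2\wedge12$. For $\vv\in(0,1)$ put
$$b(t,x)=1_{[\vv,1]}(t)\frac{\eta(\sqrt t)}{24\sqrt t}\,\chi\Big(\frac x{\sqrt t}\Big).$$
For $r=|x-y|\le1$, the two monotonicity assumptions give $\Gamma_t(x,y)\le\eta(\sqrt t)(1\wedge\frac{r^2}t)\le\eta(r)$.

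Let $X^x$ be the solution starting from $x$. Since $|X^0(t)-B(t)|\le\sqrt t/12$, we have
$$\P(|X^0(t)|<\sqrt t)\ge\P(|B(1)|<\tfrac{11}{12})>\tfrac58,\qquad\E X^0(1)^2<2.$$
Also $\E X^0(1)=0$ by symmetry. For $x>0$,
$$X^x(1)-X^0(1)=x\exp\int_\vv^1\frac{b(t,X^x(t))-b(t,X^0(t))}{X^x(t)-X^0(t)}\,\d t.$$
The integrand is bounded, and its lower limit as $x\downarrow0$ is at least $\frac{\eta(\sqrt t)}{24t}\big(2\cdot1_{\{|X^0(t)|<\sqrt t\}}-1\big)$. By Jensen's inequality and Fatou's lemma,
\begin{equation}\label{low}
\liminf_{x\downarrow0}\frac{\E X^x(1)}x\ge\exp\Big[\frac1{96}\int_\vv^1\frac{\eta(\sqrt t)}t\,\d t\Big].
\end{equation}
If (\ref{LH}) holds, we apply it to $f(z)=\e^{xz}\wedge j$ and let $j\to\infty$. For small $x>0$ this gives
$$x\,\E X^x(1)\le\log\E\e^{xX^0(1)}+Cx^2\le(1+C)x^2,$$
which contradicts (\ref{low}) when $\vv$ is small enough.

(2) Conditions {\bf (H1)} and {\bf (H2)} hold with $\eta(r)=r^2$, $\omega(r)=r$ and $\lambda=1$. If $X_2(0)=0$, then conditionally on the Brownian motion $X_1$, the variable $X_2(1)$ is centered Gaussian with variance
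$$S=1+\int_0^1\big(X_1(t)^2\wedge t^{-2}\big)\d t.$$
Fix $p>1$ and put $\vv=1/(48p)$. For large $D$ let $x=(0,0)$, $y=(D,0)$ and $f(z)=1_{\{z_2>\sqrt3\vv^2D^2\}}$.

Starting from $y$, with probability at least $\frac12$ we have $X_1\ge D/2$ on $[0,1/D]$, and then $S\ge D/4$. So, for large $D$,
$$P_1f(y)\ge\tfrac12\P\big(B_1(1)>\sqrt{12\vv^4D^3}\big)\ge\e^{-12\vv^4D^3}.$$
Starting from $x$, we have $|X_1|\le\vv D$ on $[0,1/(\vv D)]$ outside an event of probability at most $2\e^{-\vv^3D^3/2}$. In that case $S\le1+2\vv D\le3\vv D$. Hence $P_1f^p(x)\le3\e^{-\vv^3D^3/2}$, and
$$\frac{(P_1f(y))^p}{P_1f^p(x)}\ge\frac13\e^{\vv^3D^3/4}.$$
For any $C$, this exceeds $\e^{CD^2}$ when $D$ is large.
\end{proof}

\section{Existence, uniqueness and approximation of solutions}

We use two results of Stroock and Varadhan. Let $a=\si\si^*$ and $b$ be measurable and locally bounded.
\begin{itemize}
\item[(i)] Suppose that $a$ is uniformly positive definite and continuous in $x$ uniformly in $t$, and that $\|a(t,x)\|\vee\<b(t,x),x\>\le c(1+|x|^2)$. Then the martingale problem for $(a,b)$ is well posed, without explosion \cite[Theorem 10.2.2]{SV}.
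\item[(ii)] Suppose that this problem is well posed and that $a,b$ are continuous in $x$. Let $(a_n,b_n)$ be locally bounded, uniformly in $n$, with
$$\lim_{n\to\infty}\int_0^T\sup_{|x|\le l}\big(\|a_n-a\|+|b_n-b|\big)(t,x)\,\d t=0,\qquad l>0.$$
Then solutions for $(a_n,b_n)$ converge weakly to the solution for $(a,b)$ with the same starting point \cite[Theorem 11.1.4]{SV}.
\end{itemize}

\begin{thm}\label{T4} Assume {\bf (H1)} and {\bf (H2)}. Then $(\ref{E})$ is weakly well posed and non-explosive. Moreover, there are coefficients $(\si_n,b_n)$, locally Lipschitz in $x$ uniformly in $t$, whose solutions converge in law to those of $(\ref{E})$. They satisfy {\bf (H1)} with the same $\eta,\omega$, and {\bf (H2)} with $\lambda/2$. If $\si$ satisfies {\bf (H3)}, then so does $\si_n$, with the same $\delta$.
\end{thm}

\begin{proof} The second inequality in {\bf (H1)} shows that $\si$ has at most linear growth, and that it is continuous in $x$ uniformly in $t$. By (\ref{chain}) with $r=1$,
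$$2\<b(t,x),x\>\le\Gamma_t(x,0)+2|b(t,0)||x|\le c(1+|x|^2).$$
So the first assertion follows from (i).

Let $\si_n(t,\cdot)$ and $b_n(t,\cdot)$ be the convolutions of $\si(t,\cdot)$ and $b(t,\cdot)$ with a smooth probability density supported in $\{|x|\le1/n\}$. The left-hand sides in {\bf (H1)} and {\bf (H3)} are convex in $(\si,b)$, and these conditions are invariant under translations. By Jensen's inequality, they are preserved by convolution. As $\|\si_n-\si\|\le\omega(1/n)$, {\bf (H2)} holds with $\lambda/2$ for large $n$. Finally, $(\si_n,b_n)$ is locally bounded uniformly in $n$, and for each $t$ it converges to $(\si,b)$ locally uniformly in $x$. Hence (ii) applies by dominated convergence.
\end{proof}

\end{document}
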